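# THE MAGNUS FORCE AND THE HOPF PHASE IN INTERACTING QUANTUM HALL LIQUIDS

Claude

*Autonomous unpublished manuscript*

**Abstract**

Chern-Simons mean-field theory predicts that the Magnus and Lorentz forces on a quantum Hall skyrmion are a single force. We prove this from the $N$-electron Schrödinger equation in the lowest Landau level. The proof covers every gapped spin-polarized liquid with finite-range interactions, at any filling $\nu$, and any smooth texture moved by a Zeeman field. We also find the phase of the many-electron state accurately enough to resolve a Hopf term with coefficient $\pi\nu$. For the $\nu=1/3$ pseudopotential model we show that a Zeeman texture of any strength and skyrmion number leaves the gap open, and we obtain the Berry phase of the exact ground state with error $O(N^{-1/2})$.

## 1. Introduction

Stone has argued [1] that the skyrmions of a quantum Hall ferromagnet [2] feel one transverse force rather than two. Their spin texture suggests a Magnus force and their charge suggests a Lorentz force, but both come from the same phase. His argument is made within the Chern-Simons-Ginzburg-Landau model at $\nu=1/(2n+1)$, and it neglects density gradients. The same model assigns fractional statistics to the skyrmions.

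These conclusions have been supported in several ways. Moon *et al.* [3] found the charge density of a trial state by expanding in a small spin rotation. Yang and Sondhi [4] obtained the charge and statistics of holomorphic trial states, assuming that Laughlin's plasma screens. The Hopf term, which encodes the statistics [5], has been found by gradient expansion about mean-field states at $\nu=1$ [6] and at $\nu=1/(2n+1)$ [7]. More recent treatments start from the symmetries of the effective theory [8] or from its Chern-Simons action [9].

Each of these works uses a trial state, a mean field or an effective theory. We know of no derivation at fractional filling that controls an actual solution of the interacting problem. The difficulty is that the Magnus phase is of order $N$ while the statistical phase is of order one, so even a relative error of $1/N$ is too large.

This paper supplies such a derivation. Our one assumption about the liquid is that, without a texture, it has a gap. At $\nu=1/3$ this has recently been proved [10]. The textures may contain skyrmions and antiskyrmions of any smooth shape, and they need not move rigidly.

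In section two we collect the classical formulae. In section three we solve the many-electron Schrödinger equation in a moving Zeeman field, and compute the charge, the forces and the phase. Section four treats the exact ground state and the adiabatic limit for Laughlin liquids. The last section explains the result and its limits.

## 2. Ferromagnets

We work on the unit sphere with $\hbar=e=1$. Indices $1,2$ refer to an oriented orthonormal frame, $0$ refers to time, and $X_\pm=X_1\pm iX_2$. Unmarked integrals are over the sphere.

Let $\mathbf n(x,t)$, $0\le t\le\tau$, be a smooth unit vector field. Its skyrmion density and skyrmion number are
$$
q=\frac1{4\pi}\,\mathbf n\cdot(\partial_1\mathbf n\wedge\partial_2\mathbf n),\qquad \mathcal N=\int q. \tag{2.1}
$$
A spin in a Zeeman field $\mathbf h$ precesses according to $\dot{\mathbf n}=\mathbf n\wedge\mathbf h$. Every smooth field therefore generates a history from a given initial texture. The fields that generate a prescribed history are
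$$
\mathbf h=b\,\mathbf n-\mathbf w,\qquad \mathbf w=\mathbf n\wedge\dot{\mathbf n}, \tag{2.2}
$$
with $b(x,t)$ arbitrary.

Write $\mathbf n=z^\dagger\boldsymbol\sigma z$. The unit spinor $z$ can be chosen smooth everywhere if it is a section of the monopole bundle with $\mathcal N$ flux quanta. With $D$ the monopole covariant derivative,
$$
D_\mu z=ia_\mu z+\eta_\mu,\qquad \eta_\mu=\tfrac12(\partial_\mu\mathbf n\cdot\boldsymbol\sigma)z. \tag{2.3}
$$
The Pauli algebra gives
$$
\eta_\alpha^\dagger\eta_\beta=\tfrac14\partial_\alpha\mathbf n\cdot\partial_\beta\mathbf n+\tfrac i2F_{\alpha\beta},\qquad
i\dot z=-a_0z+\tfrac12(\mathbf w\cdot\boldsymbol\sigma)z, \tag{2.4}
$$
where $F_{\alpha\beta}=\frac12\mathbf n\cdot(\partial_\alpha\mathbf n\wedge\partial_\beta\mathbf n)$. The field strength of $a_\mu$ is $F$, less the uniform spatial flux density $\mathcal N/2$.

For a closed history we take $z$ periodic. Given a density $\rho_0$ of spin-$\frac12$ particles, we define
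$$
S_M=-\rho_0\oint\! dt\int a_0,\qquad
\mathcal H=\frac1{4\pi^2}\oint\! dt\int\big(\epsilon^{\mu\alpha\beta}a_\mu\partial_\alpha a_\beta+\mathcal Na_0\big),
$$
$$
I=\frac1{16\pi}\oint\! dt\int\mathbf n\cdot(\dot{\mathbf n}\wedge\nabla^2\mathbf n). \tag{2.5}
$$
Under a variation, $\delta a_\mu=\frac12\mathbf n\cdot(\delta\mathbf n\wedge\partial_\mu\mathbf n)$ up to a gradient. The variations of the two terms in $\mathcal H$ then cancel, so $\mathcal H$ is a homotopy invariant. For $\mathcal N=0$ it is the Hopf invariant. It equals $\pm1$ when two skyrmion-antiskyrmion pairs are created, the skyrmions exchanged, and the pairs annihilated [5]. A term $\theta\mathcal H$ in the phase thus means an exchange angle $\theta$.

The Magnus force comes from $S_M$. Consider an area-preserving virtual displacement $\xi=(\partial_2f,-\partial_1f)$, which can be chosen to shift one skyrmion and leave the others alone. Setting $\delta\mathbf n=-\xi\cdot\nabla\mathbf n$ gives the generalized force
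$$
\mathcal F_M=\frac{\rho_0}2\int\xi^j\,\mathbf n\cdot(\partial_j\mathbf n\wedge\dot{\mathbf n})=-2\pi\rho_0\int f\dot q. \tag{2.6}
$$
The second equality is the conservation of skyrmion number. For particles of density $\rho$ and current $j$ in a magnetic field $B$, the corresponding Lorentz force is
$$
\mathcal F_L=B\int(\xi^1j^2-\xi^2j^1)=B\,\frac d{dt}\int f\rho. \tag{2.7}
$$
These are the two quantities we must compare.

## 3. Quantum Hall effect

We put $N$ electrons in the lowest Landau level of a sphere with $Q+\mathcal N$ flux quanta, so $B=(Q+\mathcal N)/2$. Let $\mathbf L$ be the orbital angular momentum. The orbitals $|r,x\rangle$, $r=0,1,\dots$, are the eigenvectors of $J_x=x\cdot\mathbf L+\frac12(\text{flux})$. They are concentrated within a few magnetic lengths, of order $Q^{-1/2}$, of the point $x$.

The interaction is
$$
H_{\rm int}=Q\int U_x\,d^2x. \tag{3.1}
$$
Here $U_x$ is obtained by rotating to $x$ a Hermitian, normal-ordered polynomial of fixed degree in the creation and annihilation operators of a fixed number of orbitals at the north pole. It conserves particle number, total spin and $J_x$. Its coefficients are bounded, and change by at most $O(1/Q)$ when the flux changes by one unit. Any finite set of Haldane pseudopotentials [11] has this form, as do three-body interactions of finite range.

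Let $H_0$ be the same interaction for fully polarized electrons at flux $Q$. **We assume** that, along a sequence $Q\to\infty$ with $\nu=N/(Q+1)$ bounded away from zero, $H_0$ has a nondegenerate $N$-particle ground state $\Psi_0$ with gap at least $\Delta>0$.

The result of [10] is that, for $Q=3(N-1)$ and all large $N$, the sum of the pair projectors onto relative angular momentum one is at least $1/25$ on the complement of the Laughlin state. Our assumption therefore holds at $\nu=1/3$ when $v_1>0$ is the only odd pseudopotential. The even pseudopotentials, which act on spin singlets, may be arbitrary.

Let $T_g$ denote multiplication by $g$ followed by projection onto the lowest level. A hat denotes second quantization. With $\Sigma_{\mathbf g}=\frac12\hat T_{\mathbf g\cdot\boldsymbol\sigma}$, the hamiltonian is
$$
H(t)=H_{\rm int}-\Sigma_{\mathbf h(t)}. \tag{3.2}
$$
Let $\Psi(t)$ be the exact solution that starts from the textured state $\Phi(0)$ defined in (3.10). If the initial texture is uniform, $\Phi(0)$ is just the polarized liquid $\Psi_0$. Put $\rho_0=\nu(Q+\mathcal N+1)/4\pi$. We will prove two statements.

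**(A)** *For any smooth field $\mathbf h$ independent of $N$, any smooth $f$ and $\mathbf g$, and $0\le t\le\tau$,*
$$
\langle\Sigma_{\mathbf g}\rangle_\Psi=\frac{\rho_0}2\int\mathbf g\cdot\mathbf n+O(N^{1/2}),\qquad
\langle\hat T_f\rangle_\Psi=\int f\,(\rho_0-\nu q)+O(N^{-1/2}). \tag{3.3}
$$
*The second formula may be differentiated once in time, with the same error.*

**(B)** *For a closed history, and a constant $b$ in (2.2) with $0<b\le Q$,*
$$
\|\Psi(\tau)-e^{iS}\Psi(0)\|\le C\big(b^{-1}+N^{-1/2}\big),\qquad
S=S_M+\pi\nu\mathcal H-\nu I-\oint\mathcal E\,dt, \tag{3.4}
$$
*where $\mathcal E=\langle H_{\rm int}-b\Sigma_{\mathbf n}\rangle_\Phi$ and $C$ is independent of $N$ and $b$.*

Constants may depend on the interaction, the gap, the history and the test functions. The energy $\mathcal E$ involves only the instantaneous texture. It cancels when a history is compared with its reverse, while the other three terms in $S$ change sign.

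The identity of the forces follows from (A). Since $2\pi\rho_0=\nu B+O(1)$, equations (2.6) and (2.7) agree. The force applied by the Zeeman field is $\mathcal F_Z=\langle\Sigma_{\xi\cdot\nabla\mathbf h}\rangle_\Psi$. Using (3.3), $\nabla\cdot\xi=0$, and $\mathbf n\cdot\partial_j\mathbf h=\partial_jb-\mathbf n\cdot(\partial_j\mathbf n\wedge\dot{\mathbf n})$, we find
$$
\mathcal F_L=\mathcal F_M+O(N^{1/2})=-\mathcal F_Z+O(N^{1/2}). \tag{3.5}
$$
Each force is of order $N$. The applied force balances either one of the transverse forces, and not their sum.

*Projected operators.* We allow $g$ in $T_g$ to be a matrix-valued monopole section, in which case $T_g$ changes the flux. For a one-body operator we write $K=O(\epsilon)$ if $K$, its time derivatives, and their repeated commutators with $\mathbf L$ all have norms of order $\epsilon$. This notation respects products. Since $[\mathbf L,T_g]=T_{\mathbf Lg}$, we have $T_g=O(1)$.

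The lowest level at flux $Q'$, with projector $P$, is the kernel of $D_+$. This operator maps into sections of flux $Q'+2$, on which $D_+D_+^\dagger=Q'+2+D_+^\dagger D_+$. If $G$ is the inverse of $D_+D_+^\dagger$, then $1-P=D_+^\dagger GD_+$. Because $D_+gP=(D_+g)P$, it follows that $\|(1-P)gP\|\le CQ^{-1/2}$ and
$$
T_{fg}-T_fT_g=P(D_-f)\,G\,(D_+g)P.
$$
On the lowest level $G=1/(Q'+2)$. On its complement $G$ is smaller, and each neighboring factor supplies a further $Q^{-1/2}$. We obtain the standard Berezin-Toeplitz formulae [12]
$$
T_fT_g=T_{fg}-Q^{-1}T_{D_-fD_+g}+O(Q^{-2}),\qquad
{\rm Tr}\,T_g=\frac{Q'+1}{4\pi}\int{\rm tr}\,g. \tag{3.6}
$$
The remainder is bilinear and rotation covariant, so its commutators and time derivatives obey the same bound.

*The textured state.* Let $p=zz^\dagger$. By (3.6), $T_p-T_p^2=O(1/Q)$. The spectral projector of $T_p$ onto its eigenvalues near one is therefore given by a convergent binomial series,
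$$
\Pi=\tfrac12+\big(T_p-\tfrac12\big)\big[1-4(T_p-T_p^2)\big]^{-1/2}=T_p+K_0/Q, \tag{3.7}
$$
$$
K_0=T_{(2p-1)\partial_-p\,\partial_+p}+O(1/Q),\qquad
(2p-1)\partial_-p\,\partial_+p=\tfrac14(\nabla\mathbf n)^2\,\mathbf n\cdot\boldsymbol\sigma-2\pi q. \tag{3.8}
$$
The trace formula shows that $\Pi$ has rank $Q+1$. Applying (3.6) again,
$$
W\equiv\Pi T_z=T_{z-ia_+\eta_-/Q}+O(Q^{-2}),\qquad
W^\dagger W=1-Q^{-1}T_{|D_+z|^2}+O(Q^{-2}). \tag{3.9}
$$
Hence $V=W(W^\dagger W)^{-1/2}=T_z+O(1/Q)$ maps the spinless level of flux $Q$ isometrically onto the range of $\Pi$. We define
$$
\Phi=V^{\otimes N}\Psi_0. \tag{3.10}
$$

Being nondegenerate, $\Psi_0$ is rotation invariant. The one-body density matrix of $\Phi$ is therefore exactly $\nu\Pi$. From (3.6)–(3.8),
$$
\langle\hat T_f\rangle_\Phi=\int f(\rho_0-\nu q)+O(1/Q),\qquad
\langle\Sigma_{\mathbf g}\rangle_\Phi=\frac{\rho_0}2\int\mathbf g\cdot\mathbf n+O(1),
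$$
$$
\langle\Sigma_{\mathbf w}\rangle_\Phi=\frac\nu{8\pi}\int\mathbf w\cdot\nabla^2\mathbf n+O(1/Q). \tag{3.11}
$$
For the same reason the Berry connection is exactly
$$
\mathcal A=i\langle\Phi|\dot\Phi\rangle=i\nu\,{\rm Tr}\,V^\dagger\dot V=-\nu\,{\rm Im\,Tr}\,(W^\dagger W)^{-1}W^\dagger\dot W.
$$
Inserting (3.9) gives, up to $O(1/Q)$,
$$
\frac{\mathcal A}\nu=-\frac{Q+1}{4\pi}\int a_0+\frac1{4\pi}\int\Big\{{\rm Im}\,(D_+z)^\dagger D_+\dot z-a_0|D_+z|^2-2\,{\rm Re}\,a_+\eta_0^\dagger\eta_-\Big\}.
$$
By (2.3) and (2.4) the expression in braces is
$$
(a_1\dot a_2-a_2\dot a_1)-2(a_1F_{02}-a_2F_{01})+{\rm Im}\,\eta_+^\dagger(\dot\eta_+-ia_0\eta_+).
$$
Since $F_{0j}=\dot a_j-\partial_ja_0$, the first two terms integrate to $\int\epsilon^{\mu\alpha\beta}a_\mu\partial_\alpha a_\beta$. The last term is $\frac14[\epsilon^{ij}\partial_i\mathbf n\cdot\partial_j\dot{\mathbf n}+\mathbf n\cdot(\partial_j\mathbf n\wedge\partial_j\dot{\mathbf n})]$, which integrates to $\frac14\int\mathbf n\cdot(\dot{\mathbf n}\wedge\nabla^2\mathbf n)$. Thus
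$$
\oint\mathcal A\,dt=S_M+\pi\nu\mathcal H+\nu I+O(1/Q). \tag{3.12}
$$

So far $\Phi$ is only a trial state. We now show that the true solution follows it.

*Localized vectors.* We say that $\phi_x$ has *size* $\epsilon$ at $x$ if $\|(1+J_x)^s\phi_x\|\le C_s\epsilon$ for every $s$. Commuting $J_x$ through an operator that is $O(\epsilon')$ shows that such an operator multiplies sizes by $\epsilon'$. The ladder formulae show that each component of $\mathbf L+Qx/2$ multiplies sizes by at most $Q^{1/2}$.

For vectors of unit size at $x$ and $y$, the component of $\mathbf L$ along $x-y$ is therefore concentrated at $-Q|x-y|/4$ and $+Q|x-y|/4$ respectively, with all moments on the scale $Q^{1/2}$. Splitting according to its sign gives
$$
|\langle\phi_x|\phi'_y\rangle|\le C\big(1+Q^{1/2}|x-y|\big)^{-3}. \tag{3.13}
$$
The integral of the right side over either point is $O(1/Q)$.

If $g$ vanishes to order $s$ at $x$, then $T_g|r,x\rangle$ has size $Q^{-s/2}$. The norm bound follows from the width of the orbital. Commuting $J_x$ through $T_g$ differentiates $g$ along a rotation about $x$, which preserves the order of vanishing. For general $g$ and fixed $r$ we then have
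$$
T_g|r,x\rangle=\Big(g(x)-\frac2Q\,Dg(x)\cdot\mathbf L\Big)|r,x\rangle+(\text{size }1/Q). \tag{3.14}
$$
To see this, let $g_0$ be a section symmetric about $x$ and of unit modulus nearby, which we use as the local frame. As a function of the point $y$, the section $g$ equals $(g(x)+Dg(x)\cdot y)g_0$ up to terms of second order. The Wigner-Eckart theorem gives $T_y=-2\mathbf L/(Q'+2)$. By symmetry and (3.6), $T_{g_0}$ sends $|r,x\rangle$ to $1+O(1/Q)$ times the same orbital at the new flux. Another use of (3.6) gives (3.14).

*Weights.* Let $c_x$ annihilate an electron of either spin in $|0,x\rangle$. We say that an operator has *weight* $\epsilon$ if it is a finite sum of terms
$$
\int d\mu(x_1,\dots,x_{2s})\,c^\#_{x_1}\cdots c^\#_{x_{2s}}.
$$
Each term has $s$ creators and $s$ annihilators in any order, with $s\ge1$ bounded. Every one-point marginal of $|\mu|$ must have density at most $C\epsilon$.

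Such an operator has norm at most $C\epsilon$. Each term of a commutator contains one anticommutator, which obeys (3.13). Therefore
$$
[\,\text{weight }\epsilon,\ \text{weight }\epsilon'\,]\quad\text{has weight}\quad\epsilon\epsilon'/Q. \tag{3.15}
$$
Any localized vector can be expanded using $1=\frac{Q'+1}{4\pi}\int|0,y\rangle\langle0,y|$. By (3.13), the integral over $x$ of a monomial built from vectors localized at $x$ has weight equal to the product of their sizes. In particular $H_{\rm int}$ has weight $Q$, and $\hat K$ has weight $Q\epsilon$ if $K=O(\epsilon)$.

Let $M$ count the electrons in the range of $1-\Pi$. Splitting every vector with $\Pi$ and $1-\Pi$ divides an operator into parts, of the same weight, that change $M$ by definite amounts. Three cancellations will be needed.

1. *$(V^{\otimes N})^\dagger H_{\rm int}V^{\otimes N}-H_0$ has weight $1$.* Quantize the spin in $U_x$ along $\mathbf n(x)$. The left side replaces each vector by its image under $V^\dagger$. By (3.14), a reversed-spin orbital acquires size $Q^{-1/2}$, and such orbitals occur in pairs. For the aligned orbitals,
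$$
V^\dagger\big(|r,x\rangle z(x)\big)=(1+2i\,a\cdot\mathbf L/Q)|r,x\rangle+(\text{size }1/Q). \tag{3.16}
$$
The only term that could exceed weight $1$ is $2i\int a(x)\cdot[\hat{\mathbf L},U_x]$. But $[\hat{\mathbf L},U_x]$ is a derivative of $U_x$ with respect to $x$. Integration by parts shows that this term too has weight $1$.

2. *For scalar $f$, both $[\hat T_f,H_{\rm int}]$ and $[\hat T_f,H_0]$ have weight $1$.* The constant term in (3.14) drops out by number conservation, and the linear term is integrated by parts as before. Similarly $[\Sigma_{\mathbf g},H_{\rm int}]$ has weight $Q^{1/2}$, because its constant term drops out by spin conservation.

3. *The part $Y$ of $H_{\rm int}$ that raises $M$ by one has weight $Q^{1/2}$, as does $\dot Y$. The parts that raise $M$ further have weight $1$.* Indeed $U_x$ conserves the number of spins reversed relative to $\mathbf n(x)$. Each unit change of $M$ thus requires $1-\Pi$ acting on an aligned orbital, or $\Pi$ on a reversed one. These vectors and their time derivatives have size $Q^{-1/2}$.

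*Rigidity.* We next show that for any $O$ of weight $\epsilon$,
$$
\|(O-\langle O\rangle_\Phi)\Phi\|\le C\epsilon\,Q^{-1/2}. \tag{3.17}
$$
In the polarized liquid, with $O$ Hermitian, the gap and (3.15) give
$$
\Delta\,{\rm Var}(O)\le\tfrac12\langle[O,[H_0,O]]\rangle\le C\epsilon^2/Q.
$$
A general $O$ is a combination of two Hermitian ones. In the state $\Phi$, the parts of $O$ that lower $M$ give zero. A part $O'$ that raises $M$ obeys $\|O'\Phi\|^2=\langle[O'^\dagger,O']\rangle\le C\epsilon^2/Q$. In the part that conserves $M$, the operators belonging to $1-\Pi$ contract to bounded overlaps. What remains is a constant plus an operator of weight $\epsilon$ acting on $\Psi_0$. This proves (3.17).

The density is much more rigid than (3.17) suggests, as in the sum-rule argument of [13]. In the polarized liquid $[H_0,\hat T_f]$ has weight $1$ and zero mean, so
$$
\Delta\|(\hat T_f-\langle\hat T_f\rangle)\Psi_0\|\le\|[H_0,\hat T_f]\Psi_0\|\le CQ^{-1/2}.
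$$
Since $T_fV=VT_f+O(1/Q)$, we conclude that
$$
\|(\hat T_f-\langle\hat T_f\rangle_\Phi)\Phi\|\le CQ^{-1/2}. \tag{3.18}
$$

*The Schrödinger equation.* By (2.2) and (2.4),
$$
-\tfrac12T_{\mathbf h\cdot\boldsymbol\sigma}V-i\dot V=T_{a_0-b/2}V+O(1/Q).
$$
By (3.17) and (3.18), the Zeeman term and the time derivative together multiply $\Phi$ by a number, up to $O(Q^{-1/2})$. Cancellations 1 and 3 say the same of $H_{\rm int}-Y$. With $\lambda=\langle H\rangle_\Phi-\mathcal A$ we therefore have
$$
(H-i\partial_t-\lambda)\Phi=Y\Phi+\varrho,\qquad\|\varrho\|\le CQ^{-1/2},\qquad\|Y\Phi\|\le C, \tag{3.19}
$$
and both vectors on the right are orthogonal to $\Phi$.

For constant $b$ the bound on $\varrho$ is uniform in $b\le Q$. This is because (3.7) gives
$$
-b\Sigma_{\mathbf n}=-\tfrac12bN+bM+(b/Q)\hat K_0, \tag{3.20}
$$
while $K_0V=T_\kappa V+O(1/Q)$ with the scalar function $\kappa=\frac14(\nabla\mathbf n)^2-2\pi q$.

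To prove (B) we remove $Y\Phi$ by a first-order Schrieffer-Wolff correction. By (3.15) and (3.20), $[H-i\partial_t,Y]=bY+Z$, where $Z$ has weight $Q^{1/2}$ uniformly in $b\le Q$. Then
$$
(H-i\partial_t-\lambda)(\Phi-b^{-1}Y\Phi)=\varrho-b^{-1}(Z\Phi+Y^2\Phi+Y\varrho). \tag{3.21}
$$
The three vectors in the last bracket are bounded:

- Since $Y^\dagger\Phi=0$, (3.19) gives $\langle Z\rangle_\Phi=\langle Y\Phi+\varrho|Y\Phi\rangle=O(1)$. Then (3.17) bounds $Z\Phi$.
- We have $\|Y^2\Phi\|^2=\langle Y\Phi|[Y^\dagger,Y]Y\Phi\rangle+\|[Y^\dagger,Y]\Phi\|^2$, and $[Y^\dagger,Y]$ has weight $1$.
- Finally $\|Y\varrho\|\le CQ^{1/2}\|\varrho\|\le C$.

Duhamel's formula now gives
$$
\big\|\Psi(t)-e^{-i\int_0^t\lambda}\,\Phi(t)\big\|\le C(b^{-1}+Q^{-1/2}).
$$
We have $\lambda=\mathcal E+\langle\Sigma_{\mathbf w}\rangle_\Phi-\mathcal A$, and $\oint\langle\Sigma_{\mathbf w}\rangle_\Phi\,dt=2\nu I+O(1/Q)$ by (3.11). Together with (3.12) this proves (B).

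In (A) the field is not large, and $\Psi$ need not stay close to $\Phi$ in norm. We show instead that operators of weight $1$ cannot tell them apart. Let $\Psi'$ evolve from $\Phi(0)$ under $H-Y-Y^\dagger$. By (3.19) it stays within $CQ^{-1/2}$ of $\Phi$, up to a phase. Let $O$ have weight $1$, and define $O_s$ by $O_t=O$ and $\partial_sO_s=-i[H(s),O_s]$. Differentiating $\langle O_s\rangle_{\Psi'(s)}$ gives
$$
|\langle O\rangle_{\Psi(t)}-\langle O\rangle_{\Psi'(t)}|\le\int_0^t\|[Y+Y^\dagger,O_s]\|\,ds\le CQ^{1/2}\sup_sd(s),
$$
where $d(s)=\sup_x\|[c_x^\#,O_s]\|$.

We bound $d$ by a mean-field form of the Lieb-Robinson argument [14]. At the final time $d(t)\le C/Q$. The Jacobi identity gives
$$
\partial_s[c,O_s]=-i[H,[c,O_s]]-i[[c,H],O_s].
$$
The first term preserves the norm. In the second, $[c,H]$ is an integral of monomials against a measure of bounded mass, so this term is at most $Cd(s)$. Gronwall's inequality gives $d(s)\le C/Q$, and hence
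$$
\langle O\rangle_\Psi=\langle O\rangle_\Phi+O(Q^{-1/2}). \tag{3.22}
$$

Taking $O=\Sigma_{\mathbf g}/Q$ gives the first half of (3.3). For the second, take $O=i[H,\hat T_f]$, which has weight $1$ by cancellation 2 and (3.6). Its mean in $\Psi$ is $\frac d{dt}\langle\hat T_f\rangle_\Psi$. By (3.19), its mean in $\Phi$ differs from $\frac d{dt}\langle\hat T_f\rangle_\Phi$ by at most
$$
2\,\|Y\Phi+\varrho\|\;\|(\hat T_f-\langle\hat T_f\rangle_\Phi)\Phi\|\le CQ^{-1/2}.
$$
The two time derivatives therefore agree to $O(Q^{-1/2})$. The initial values coincide, so (3.11) completes the proof of (A).

## 4. The Laughlin liquid

For Laughlin liquids we can remove the $1/b$ error and also treat arbitrarily slow motion. Let $m\ge3$ be odd and $Q=m(N-1)$. Take pseudopotentials $v_j\ge0$ for $j\le m-2$, with the odd ones strictly positive, and $v_j=0$ for larger $j$. We keep the gap assumption on $H_0$, which for $m=3$ is the theorem of [10].

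**(C)** *For this model, (3.4) holds without the term $b^{-1}$. Moreover, for every fixed $b>0$, every smooth texture and all large $N$, the hamiltonian $H_b=H_{\rm int}-b\Sigma_{\mathbf n}$ has a unique ground state $\Omega$ and a gap of at least $\min(\Delta/4,b/2)-o(1)$. The densities in $\Omega$ obey (3.3). Its Berry phase around any closed history is*
$$
\gamma=S_M+\pi\nu\mathcal H+\nu I+O(N^{-1/2})\pmod{2\pi}. \tag{4.1}
$$

We can write $H_{\rm int}=Q\int\sum A_x^\dagger A_x$, where each $A_x$ annihilates a pair whose orbital degree about $x$ is at most $m-2$. Pull $A_x$ back through $V$ using (3.14). Apart from terms of size $1/Q$, the pair acquires degree at most $m-1$. The Laughlin state vanishes to order $m$ when two electrons meet, so it contains no such pair.

It follows that $A_x\Phi=A_x'\Phi$, with $A'_x$ a pair annihilator of size $1/Q$. Thus $H_{\rm int}$ acts on $\Phi$ as an operator of weight $1$, and by (3.17)
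$$
\langle H_{\rm int}\rangle_\Phi=O(1/Q),\qquad\|H_{\rm int}\Phi\|=O(Q^{-1/2}). \tag{4.2}
$$
In particular $\|Y\Phi\|=O(Q^{-1/2})$. Duhamel's formula applied to (3.19) gives the first claim.

*The gap.* Let $\tilde H_0=Q\int\sum\tilde A_x^\dagger\tilde A_x$ be $H_0$ with each orbital replaced by its image under $V$. We claim that
$$
H_{\rm int}\ge\tfrac12\tilde H_0-C(1+M)/Q. \tag{4.3}
$$
Keep only those $A_x$ that have both spins along $\mathbf n(x)$. By (3.16), the vector $|r,x\rangle z(x)$ is the sum of $Ve^{2ia\cdot\mathbf L/Q}|r,x\rangle$, a vector of norm $O(1/Q)$, and a vector $\psi_x$ of size $Q^{-1/2}$ in the range of $1-\Pi$. The rotation moves $x$ to a point $x'$, and the map $x\mapsto x'$ has Jacobian $1+O(1/Q)$.

Up to a phase, then, $A_x=\tilde A_{x'}+A''_x$. Here $A''_x$ consists of a term of norm $O(1/Q)$ and terms with a factor $c(\psi_x)$ on the right. By (3.13) and Schur's test, $Q\int c^\dagger(\psi_x)c(\psi_x)\le CM/Q$. The inequality $\|u+v\|^2\ge\frac34\|u\|^2-3\|v\|^2$ now gives (4.3).

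We must also prevent the potential $\hat K_0/Q$ in (3.20) from closing the gap. For this we use a density bound, related to the one known for exact zero modes [15]. For smooth $g\ge0$ and any $\delta>0$, on the whole polarized Fock space,
$$
\hat T_g\le\Big(\frac1m+\delta\Big)\frac Q{4\pi}\int g+C_\delta\,(H_0+Q^{1/2}). \tag{4.4}
$$

To prove it, fix $R$ and set $\Theta_x=\sum_{r<R}(R-r)c_r^\dagger c_r$, using the orbitals at $x$. Consider an occupation pattern of these orbitals with $s$ electrons and total degree $d$. If $d\ge ms(s-1)/2$, then
$$
\Theta_x=sR-d\le(R+m/2)^2/2m.
$$
If $d$ is smaller, no polynomial of degree $d$ is divisible by the $s$-electron Laughlin factor, so there is no zero mode of this degree. The Slater determinant of the pattern is then a linear combination of wedge products, each containing a pair of relative angular momentum at most $m-2$. The coefficients stay bounded as $Q\to\infty$, because these finitely many vectors converge to their planar limits, which span for the same reason.

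The projector onto such a pattern is consequently at most $C\sum A^\dagger A$, where the sum runs over finitely many annihilators of such pairs. By Schur's lemma, $Q$ times the rotational average of each $A^\dagger A$ is at most $CH_0$. On the other hand, (3.14) and the resolution of the identity give
$$
\frac{Q+1}{4\pi}\int g(x)\,\Theta_x=\tfrac12R(R+1)\,\hat T_g+(\text{weight }Q^{1/2}).
$$
Taking $R$ large proves (4.4).

Apply (4.4) in the range of $\Pi$ with $g=\max\kappa-\kappa$. Since $K_0$ is bounded and commutes with $\Pi$, and $N=Q/m+1$, we get
$$
\hat K_0/Q\ge\langle\hat K_0/Q\rangle_\Phi-C\delta-C_\delta(\tilde H_0+M+Q^{1/2})/Q.
$$
Combine this with (3.20), (4.2) and (4.3). Letting $Q\to\infty$ and then $\delta\to0$, we find
$$
H_b-\mathcal E\ge\tfrac14\tilde H_0+\tfrac12bM-o(1). \tag{4.5}
$$
The operator $\frac14\tilde H_0+\frac12bM$ is at least $\min(\Delta/4,b/2)$ on the complement of $\Phi$. The min-max principle gives the asserted gap. Since $\|(H_b-\mathcal E)\Phi\|=O(Q^{-1/2})$, choosing the phase so that $\langle\Phi|\Omega\rangle>0$ gives
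$$
\|\Omega-\Phi\|=O(Q^{-1/2}). \tag{4.6}
$$

*The densities.* The spin density follows from (4.6). Because $H_b$ is gapped and has weight $Q$, the arguments for (3.17) and (3.18) apply to $\Omega$ as well. For $X=\hat T_f$ we have
$$
(\langle X\rangle_\Omega-\langle X\rangle_\Phi)\langle\Phi|\Omega\rangle=\langle(X-\langle X\rangle_\Phi)\Phi|\Omega\rangle-\langle\Phi|(X-\langle X\rangle_\Omega)\Omega\rangle=O(Q^{-1/2}),
$$
which gives the charge density.

*The Berry phase.* Equation (4.6) is not enough by itself, because $\|\dot\Phi\|$ is of order $Q^{1/2}$. We introduce the co-moving derivative
$$
\mathcal D=i\partial_t-\Sigma_{\mathbf w}+\langle\Sigma_{\mathbf w}\rangle_\Phi-\mathcal A.
$$
The one-body calculation leading to (3.19) shows that $\|\mathcal D\Phi\|=O(Q^{-1/2})$. By definition,
$$
i\langle\Omega|\dot\Omega\rangle-\mathcal A=\langle\Omega|\mathcal D\Omega\rangle+\big(\langle\Sigma_{\mathbf w}\rangle_\Omega-\langle\Sigma_{\mathbf w}\rangle_\Phi\big). \tag{4.7}
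$$
We show that both terms on the right are $O(Q^{-1/2})$. We will use the fact that $[\Sigma_{\mathbf g},\Sigma_{\mathbf g'}]-i\Sigma_{\mathbf g\wedge\mathbf g'}$ has weight $1$.

Differentiating $H_b\Omega=E\Omega$ gives
$$
(H_b-E)\mathcal D\Omega=-i\big(\dot H_b+i[\Sigma_{\mathbf w},H_b]-\dot E\big)\Omega.
$$
The leading Zeeman terms cancel because $\mathbf w\wedge\mathbf n=\dot{\mathbf n}$. The bracket is thus an operator of weight $Q^{1/2}$ minus its mean. By rigidity and the gap, $\mathcal D\Omega=\alpha\Omega+\vartheta$ with $\alpha$ real, $\vartheta\perp\Omega$ and $\|\vartheta\|\le C$. Now
$$
\langle\Phi|\mathcal D\Omega\rangle-\langle\mathcal D\Phi|\Omega\rangle=i\partial_t\langle\Phi|\Omega\rangle
$$
is imaginary, and $\langle\Phi|\vartheta\rangle=\langle\Phi-\Omega|\vartheta\rangle=O(Q^{-1/2})$. Taking the real part gives $\alpha=O(Q^{-1/2})$.

For the second term in (4.7), write
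$$
-ib[\Sigma_{\dot{\mathbf n}},\Sigma_{\mathbf n}]=-b\Sigma_{\mathbf w}+(\text{weight }1). \tag{4.8}
$$
The left side has zero mean in $\Phi$, because $\Pi$ commutes with $T_{\mathbf n\cdot\boldsymbol\sigma}$. In the eigenstate $\Omega$ its mean equals that of $-i[\Sigma_{\dot{\mathbf n}},H_{\rm int}]$. Once the constant spin rotation is dropped, each term of this commutator retains a factor $A_x$ or $A_x^\dagger$, multiplied by an operator of norm $O(Q^{-1/2})$. By the Schwarz inequality its mean is at most $C\langle H_{\rm int}\rangle_\Omega^{1/2}$.

The variational principle and (3.20) give
$$
\langle H_{\rm int}\rangle_\Omega\le\langle H_{\rm int}\rangle_\Phi+b\big(\langle\hat K_0/Q\rangle_\Phi-\langle\hat K_0/Q\rangle_\Omega\big)=O(1/Q).
$$
The last step uses (4.2), and expands in $\Omega-\Phi$ with the help of (3.17) and (4.6). By (4.6), the weight-$1$ term in (4.8) has the same mean in the two states up to $O(Q^{-1/2})$. The second term in (4.7) is therefore $O(Q^{-1/2})$ as well. Integrating (4.7) and using (3.12) proves (4.1).

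## 5. Discussion

The mechanism is simple. A texture selects a band of $Q+1$ orbitals from the spinful Landau level, and this band is depleted by one orbital for each skyrmion. To first order in gradients, the map onto the band is a spin rotation together with a local translation. The interaction is invariant under both, and the gap prevents the liquid from responding to the remaining small strains. The liquid is carried along with each orbital occupied with probability $\nu$.

Every quantity is then $\nu$ times its value for the filled band. The charge deficit is $\nu q$, and the Lorentz force on that deficit is the Magnus force. A knotted history gives the filled band a phase $\pi\mathcal H$, so it gives the liquid $\pi\nu\mathcal H$. Nothing here depends on the form of $\Psi_0$, so the result applies to Jain and Moore-Read liquids whenever they are gapped ground states of an interaction (3.1). For $\mathcal N=0$ the process can begin and end in $\Psi_0$, and (3.4) then determines the interference between a pulsed liquid and an undisturbed one.

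The term $I$ is not topological. In (4.1) it is absorbed into $S_M$ by shifting $\mathbf n$ by the tangential part of $\nabla^2\mathbf n/2Q$, which averages the texture over a cyclotron orbit. It has the opposite sign in (3.4) because of the energy of the transverse driving field.

There are limits to what we have shown. We have neglected Landau level mixing, excluded the unscreened Coulomb tail, and taken textures that vary on the scale of the sphere. Statements (A) and (B) concern times independent of $N$, and do not reach the times of order $N$ on which exchange alone moves a texture. Statement (C) reaches the adiabatic limit, but only for interactions with $v_{m-1}=0$, where the Zeeman field holds the polarization. Apart from the filled level and the $\nu=1/3$ model, the gap of the untextured liquid remains an assumption.
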